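# A Short Proof that Blame, Influence and Game-Based Values Are Importance Value Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Importance values rate how strongly a variable affects a Boolean function. Harder, Jantsch, Baier and Dubslaff axiomatized them as *importance value functions (IVFs)* and proved that their axioms cover blame, influence, and values derived from cooperative games. We give a simpler, self-contained proof of this result. Its main step is a closed formula for the blame in terms of two Hamming distances, from which all axioms can be read off. For the dominating game, an exchange of quantifiers replaces a seven-case analysis. We also answer the question, left open in that work, of whether non-quadratic constancy measures induce IVFs: the logarithmic one does and the absolute-value one does not.

## 1 Introduction

The relevance of an input to a Boolean function has been quantified in several ways. The *influence* [Ben-Or and Linial, 1985] is the probability that the input is decisive. *Responsibility* and *blame* [Chockler and Halpern, 2004; Chockler et al., 2008] also reward inputs that are nearly decisive. Hammer et al. [2000] ask how close to constant a function becomes when some inputs are fixed. This gives a cooperative game, to which the values of Shapley [1953] and Banzhaf [1965] apply.

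The main result of Harder et al. [2023] (HJBD) is that five axioms unify these notions. Blame, modified blame and influence satisfy them, as do the values induced by the dominating game and the quadratic constancy game. The only proof we know is in the appendix of HJBD's preprint, and most of its effort goes into two instances.

For the blame, HJBD introduce an auxiliary minimization problem and prove five identities for it, including an additive decomposition over modules. They then compare two functions in three cases. The axioms are verified a second time for the modified blame. For the dominating game, they prove a lemma on cofactors and derive a four-term decomposition through seven cases.

These steps can be avoided. Call an edge of the hypercube in direction $x$ *rising* or *falling* if the function increases or decreases along it. We show that the blame of $x$ is the expectation of a non-increasing function of the distances to the rising and to the falling edges. The hypothesis of the one difficult axiom enlarges both sets of edges, so the blame cannot decrease. The same argument covers the modified blame and the influence. For the dominating game, it suffices that non-decreasing maps commute with maxima and minima.

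Several ingredients come from earlier work. The chain rule for modules is classical in reliability theory [Birnbaum, 1969], where critical states have also been separated by direction [Andrews and Beeson, 2003]. From HJBD we take the pairing of the two ends of an edge, which they use in an inequality and we use in an identity. We also take the reading of the modified blame as a distance, with its additivity over modules. Our proofs of Theorem 3(2), Lemma 4 and Theorem 5 are condensed forms of theirs. The new parts are Lemmas 2 and 3, the proof of Lemma 5, and Proposition 1.

**Contributions and outline.** We recall the axioms and construct a family of IVFs from distances (Section 3). We then obtain HJBD's result for blame (Section 4.1), influence (Section 4.2) and cooperative game mappings (Section 4.3). Theorems 1–5 and Lemma 4 contain every theorem of HJBD's Section 4, including the clauses on unbiasedness, derivative dependence and chain rules.

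**Supplemental material.** The appendix contains all proofs. None of them relies on a result of HJBD.

## 2 Preliminaries

Fix a set $X$ of $n$ variables and let $Q=\{0,1\}^X$.

**Assignments.** For $u\in Q$ and $S\subseteq X$, we obtain $u^S$ by flipping the variables in $S$, and we write $u^x=u^{\{x\}}$. The pair $\{u,u^x\}$ is an *$x$-edge*. Assignments $a,b$ over disjoint sets of variables are concatenated as $a;b$. A permutation $\sigma$ of $X$ acts by $(\sigma u)(x)=u(\sigma^{-1}(x))$. Distances are Hamming distances, and the distance to the empty set is $\infty$.

**Boolean functions.** For $\varphi\colon Q\to\mathbb R$, the *cofactor* $\varphi_{x/c}$ fixes $x$ to $c$, and $\mathrm{dep}(\varphi)=\{x:\varphi_{x/0}\ne\varphi_{x/1}\}$. The letters $f,g,h$ denote Boolean functions $Q\to\{0,1\}$, and a variable also denotes its coordinate function. We put $\overline f=1-f$, $(\sigma f)(u)=f(\sigma^{-1}u)$ and $f[y/\overline y](u)=f(u^y)$. Arithmetic and comparisons are pointwise over the reals.

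**Expectations.** We write $\mathbb E_S\varphi$ for the function obtained by averaging $\varphi$ uniformly over the variables outside $S$, and $\mathbb E=\mathbb E_\varnothing$. If $\varphi$ and $\psi$ depend on disjoint sets of variables, then $\mathbb E_S[\varphi\psi]=\mathbb E_S\varphi\cdot\mathbb E_S\psi$. We refer to this as *independence*.

**Modular decompositions.** Let $g$ be non-constant. We call $f$ *modular in $g$* if

$$f=f_0+g\cdot(f_1-f_0) \tag{1}$$

for Boolean functions $f_0,f_1$ that depend on no variable of $\mathrm{dep}(g)$. They are unique, since $f_c$ arises from $f$ by fixing $\mathrm{dep}(g)$ so that $g=c$. If $f_0\le f_1$, then $f$ is *monotonically modular in $g$*. We say that $f$ *encapsulates $h$ on $g$* if both are modular in $g$ and

$$f_0\le h_0\le h_1\le f_1.$$

A *placeholder* is a variable $z\notin\mathrm{dep}(f_0)\cup\mathrm{dep}(f_1)$, for instance any $z\notin \mathrm{dep}(f)$. We set $f[g/z]=f_0+z\cdot(f_1-f_0)$. HJBD define modularity by substituting $g$ into such a template, which yields (1).

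**Signed derivatives.** Let $\partial_x\varphi=\varphi_{x/1}-\varphi_{x/0}$, so that $|\partial_xf|$ is the usual Boolean derivative. An $x$-edge is *rising*, *falling* or *flat* for $f$ if $\partial_xf$ equals $1$, $-1$ or $0$ on it. For $f$ modular in $g$, we put $\partial_gf=f_1-f_0$, which equals $\partial_z(f[g/z])$ for every placeholder $z$.

**Lemma 1.** *Let $f$ be modular in $g$ and $x\in\mathrm{dep}(g)$. Then*

$$\partial_xf=\partial_xg\cdot\partial_gf .$$

*If $f$ encapsulates $h$ on $g$, then every $x$-edge that is rising (falling) for $h$ is rising (falling) for $f$.*

## 3 Importance Value Functions

This section recalls HJBD's axioms and gives a general way to satisfy them.

**Definition 1 (IVF).** A *value function* $\mathfrak I$ assigns a real number $\mathfrak I_x(f)$ to each variable $x$ and Boolean function $f$. It is an *IVF* if the following always hold:

- **(Bound)** $0\le\mathfrak I_x(f)\le1$.
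- **(Dum)** $\mathfrak I_x(f)=0$ if $x\notin\mathrm{dep}(f)$.
- **(Dic)** $\mathfrak I_x(x)=\mathfrak I_x(\overline x)=1$.
- **(Type)** $\mathfrak I_x(f)=\mathfrak I_{\sigma(x)}(\sigma f)=\mathfrak I_x(f[y/\overline y])$.
- **(ModEC)** $\mathfrak I_x(f)\ge\mathfrak I_x(h)$ if $f$ encapsulates $h$ on $g$ and $x\in\mathrm{dep}(g)$.

### 3.1 Further Properties

**Definition 2.** A value function $\mathfrak I$ is

- *unbiased* if $\mathfrak I_x(f)=\mathfrak I_x(\overline f)$ for all $x$ and $f$,
- *derivative dependent* if $|\partial_xf|\ge|\partial_xh|$ implies $\mathfrak I_x(f)\ge\mathfrak I_x(h)$, and
- *chain-rule decomposable* if $\mathfrak I_x(f)=\mathfrak I_x(g)\,\mathfrak I_z(f[g/z])$ whenever $f$ is modular in $g$, $x\in\mathrm{dep}(g)$ and $z$ is a placeholder.

The *weak* form of the last property concerns only monotonically modular $f$.

### 3.2 Distance Values

Given $f$ and $x$, let $d^+(u)$ and $d^-(u)$ be the distances from $u$ to the union of the rising and of the falling $x$-edges, respectively.

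**Definition 3 (Distance value).** A *profile* is a symmetric map $F\colon(\mathbb N\cup\{\infty\})^2\to[0,1]$ that is non-increasing in both arguments and has $F(0,\infty)=1$ and $F(\infty,\infty)=0$. Its *distance value* is

$$\mathbf V^F_x(f)=\mathbb E\big[F(d^+,d^-)\big].$$

**Lemma 2.** *Every distance value is an unbiased IVF.*

## 4 Instances of Importance Value Functions

We first identify blame and influence as distance values, and then turn to games.

### 4.1 Blame

**Definition 4 (Blame).** A set $S\subseteq X\setminus\{x\}$ is *critical* for $x$ in $f$ under $u$ if

$$f(u)=f(u^S)\ne f(u^{S\cup\{x\}}).$$

Let $\mathrm{scs}^u_x(f)$ be the least size of such a set, or $\infty$ if there is none. A *share function* is a non-increasing map $\rho\colon\mathbb N\cup\{\infty\}\to\mathbb R$ with $\rho(0)=1$ and $\rho(\infty)=\lim_k\rho(k)=0$. The *$\rho$-blame* is

$$\mathbf B^\rho_x(f)=\mathbb E_{u\in Q}\big[\rho(\mathrm{scs}^u_x(f))\big].$$

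The difficulty is the condition $f(u)=f(u^S)$, which involves the values of $f$ and not only its derivative. This condition merely selects whether $u$ must reach a rising or a falling edge, and the two ends of a flat edge select differently. It therefore disappears in the average.

**Lemma 3.** *$\mathbf B^\rho$ is the distance value of the profile*

$$F(a,b)=\begin{cases}1&\text{if }\min(a,b)=0,\\[2pt] \tfrac12\big(\rho(a)+\rho(b)\big)&\text{otherwise.}\end{cases}$$

*Example.* For the majority of $x,y,z$ and for $xy\lor\overline xz$, an $x$-edge is flat exactly if $y=z$. On these edges, $(d^+,d^-)$ equals $(1,\infty)$ for the first function and $(1,1)$ for the second. The blame of $x$ is thus $\frac12+\frac14\rho(1)$ and $\frac12+\frac12\rho(1)$, respectively. HJBD obtain the same values from a table of all assignments.

Lemmas 2 and 3 together give:

**Theorem 1 (HJBD).** *For every share function $\rho$, the blame $\mathbf B^\rho$ is an IVF and is unbiased.*

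#### Modified Blame

The *modified blame* $\mathbf{MB}^\rho$ is defined like $\mathbf B^\rho$, with $\mathrm{scs}^u_x(f)$ replaced by the least size $\mathrm{mscs}^u_x(f)$ of a set $S\subseteq X\setminus\{x\}$ such that $f(u^S)\ne f(u^{S\cup\{x\}})$. Its profile turns out to be $\rho(\min(a,b))$. So on a flat edge it takes the larger of the two shares, where the blame takes their mean.

**Theorem 2 (HJBD).** *For every share function $\rho$, the modified blame $\mathbf{MB}^\rho$ is an IVF that is unbiased and derivative dependent. It is chain-rule decomposable if, for some $0\le\lambda<1$, we have $\rho(k)=\lambda^k$ for all $k\ge1$.*

### 4.2 Influence

The *influence* is $\mathbf I_x(f)=\mathbb E|\partial_xf|$. Let $\rho_{\rm step}$ be the share function that vanishes at all $k\ge1$. A value function is *cofactor-additive* if $\mathfrak I_x(f)=\frac12\mathfrak I_x(f_{y/0})+\frac12\mathfrak I_x(f_{y/1})$ for all $f$ and $y\ne x$.

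Let $\mathcal D$ be a family of sets of literals, none of which contains a complementary pair. It is *$x$-orthogonal* if any two distinct members contain opposite literals of some variable other than $x$. Its *two-sided Jeroslow–Wang value* $\mathbf{JW}_x(\mathcal D)$ is the sum of $2^{-|C|}$ over all $C\in\mathcal D$ that contain $x$ or $\overline x$.

**Theorem 3 (HJBD).**

1. *$\mathbf I=\mathbf B^{\rho_{\rm step}}=\mathbf{MB}^{\rho_{\rm step}}$. This IVF is unbiased, derivative dependent and chain-rule decomposable.*
2. *$\mathbf I$ is the unique cofactor-additive value function satisfying (Dic) and (Dum).*
3. *If $\mathcal D$ is $x$-orthogonal and $f=\bigvee_{C\in\mathcal D}\bigwedge_{\eta\in C}\eta$, then $\mathbf I_x(f)=2\,\mathbf{JW}_x(\mathcal D)$.*

### 4.3 Cooperative Game Mappings

A *cooperative game* is a map $v\colon2^X\to\mathbb R$. Identifying sets with their indicator vectors makes it a function on $Q$, so that $\partial_xv(S)=v(S\cup\{x\})-v(S\setminus\{x\})$.

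**Definition 5 (CGM).** A *cooperative game mapping* $\tau$ assigns a game $\tau_f$ to each Boolean function $f$. Its *marginals* are the value functions $(x,f)\mapsto\partial_x\tau_f(S)$, one for each $S\subseteq X$. It is *importance inducing* if all marginals satisfy (Bound), (Dum), (Dic) and (ModEC), and

$$\tau_f(S)=\tau_{\sigma f}(\sigma(S))=\tau_{f[y/\overline y]}(S) \tag{2}$$

always holds. It is *derivative dependent* or *(weakly) chain-rule decomposable* if all marginals are, and *unbiased* if $\tau_f=\tau_{\overline f}$ for all $f$.

An *expectation of contributions* has the form

$$\mathfrak E_x(v)=\sum_{S\subseteq X\setminus\{x\}}c(|S|)\,\partial_xv(S),$$

where the weights $c(|S|)$ form a probability distribution on the subsets of $X\setminus\{x\}$. (HJBD state the non-negativity of the weights in their proof rather than in their definition.) The Banzhaf value $\mathbf{Bz}$ has $c(k)=2^{1-n}$, and the Shapley value has $c(k)=\frac1n\binom{n-1}k^{-1}$. We write $(\mathfrak E\circ\tau)_x(f)=\mathfrak E_x(\tau_f)$.

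**Lemma 4 (HJBD).** *Let $\tau$ be importance inducing. Then $\mathfrak E\circ\tau$ is an IVF for every expectation of contributions $\mathfrak E$, and it inherits unbiasedness and derivative dependence from $\tau$. Moreover, $\mathbf{Bz}\circ\tau$ inherits (weak) chain-rule decomposability.*

#### The Dominating Mapping

**Definition 6.** The *dominating CGM* is

$$\omega_f(S)=\max_{a\in\{0,1\}^S}\ \min_{b\in\{0,1\}^{X\setminus S}}f(a;b).$$

Thus $\omega_f(S)=1$ if and only if some assignment over $S$ forces $f$ to one. This mapping carries monotone decompositions of the form (1) to decompositions of the same form, so the argument of Lemma 1 applies again.

**Lemma 5 (HJBD).** *If $f$ is monotonically modular in $g$, then $\omega_f=\omega_{f_0}+\omega_g\cdot(\omega_{f_1}-\omega_{f_0})$.*

**Theorem 4 (HJBD).** *The mapping $\omega$ is importance inducing and weakly chain-rule decomposable.*

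#### Constancy-Based Mappings

**Definition 7 (following Hammer et al. [2000]).** A *constancy measure* is a convex map $\kappa\colon[0,1]\to[0,1]$ with $\kappa(0)=1$, $\kappa(\frac12)=0$ and $\kappa(a)=\kappa(1-a)$. It defines the CGM

$$\mathrm H^\kappa_f(S)=\mathbb E\big[\kappa(\mathbb E_Sf)\big].$$

HJBD consider three constancy measures:

- $\kappa_{\rm quad}(a)=(2a-1)^2$,
- $\kappa_{\log}(a)=1+a\log_2a+(1-a)\log_2(1-a)$, where $0\log_20=0$,
- $\kappa_{\rm abs}(a)=|2a-1|$.

**Theorem 5 (HJBD).** *For every constancy measure $\kappa$, the CGM $\mathrm H^\kappa$ is unbiased and satisfies (2), and its marginals satisfy (Bound), (Dum) and (Dic). For $\kappa=\kappa_{\rm quad}$, it is importance inducing and chain-rule decomposable.*

HJBD leave open whether other constancy measures give importance-inducing CGMs. We decide their two remaining examples. The theorems above do not depend on this.

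**Proposition 1.** *The CGM $\mathrm H^{\kappa_{\log}}$ is importance inducing. For $n\ge5$, the CGM $\mathrm H^{\kappa_{\rm abs}}$ is not.*

## 5 Conclusion

Keeping the sign of the derivative turns blame, modified blame and influence into instances of one formula, for which the IVF axioms follow from set inclusion and the symmetries of the cube. Every other profile yields a further IVF. For constancy-based games, the axiom (ModEC) depends on the measure, and we leave a full classification of these measures to future work.

## A Proofs for Section 2 (Preliminaries)

**Proof of Lemma 1.** Apply $\partial_x$ to (1), noting that $f_0$ and $f_1$ do not depend on $x$. This gives the product formula. If $f$ encapsulates $h$, then $0\le\partial_gh\le\partial_gf\le1$. Wherever $\partial_xh\ne0$, we therefore have $\partial_gh=\partial_gf=1$, and so $\partial_xh=\partial_xg=\partial_xf$. ∎

## B Proofs for Section 3 (Importance Value Functions)

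**Proof of Lemma 2.** (Bound) holds since $0\le F\le1$. For (Dum), both distances are $\infty$ everywhere. For (Dic), one is $0$ and the other is $\infty$ everywhere. For (ModEC), Lemma 1 shows that both distances for $f$ are at most those for $h$, and $F$ is non-increasing.

For (Type) and unbiasedness, note that

$$\partial_{\sigma(x)}(\sigma f)(\sigma u)=\partial_xf(u),\qquad \partial_x(f[y/\overline y])(u^y)=\pm\partial_xf(u),\qquad \partial_x\overline f=-\partial_xf,$$

where the middle sign is negative exactly if $y=x$. Each operation thus moves the rising and the falling edges by an isometry of $Q$ and possibly exchanges the two sets. Isometries preserve distances and the uniform distribution, and $F$ is symmetric. ∎

## C Proofs for Section 4 (Instances of Importance Value Functions)

### Blame

**Proof of Lemma 3.** The map $F$ is a profile because $\rho$ is non-increasing from $\rho(0)=1$ to $\rho(\infty)=0$.

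A set $S\not\ni x$ is critical exactly if the $x$-edge through $u^S$ is not flat and $f(u^S)=f(u)$. Now $f(u^S)=u(x)$ if that edge is rising, and $f(u^S)=1-u(x)$ if it is falling. Reaching an $x$-edge never requires flipping $x$, so

$$\mathrm{scs}^u_x(f)=\begin{cases}d^+(u)&\text{if }f(u)=u(x),\\ d^-(u)&\text{otherwise.}\end{cases}$$

Average $\rho(\mathrm{scs}^u_x(f))$ over the two ends of an $x$-edge, along which $d^+$ and $d^-$ are constant. If the edge is not flat, then $\min(d^+,d^-)=0$ and $\varnothing$ is critical at both ends, so the average is $1$. If it is flat, then $\min(d^+,d^-)>0$ and $f(u)=u(x)$ holds at exactly one end, so the average is $\frac12(\rho(d^+)+\rho(d^-))$. Either way it equals $F(d^+,d^-)$, and the $x$-edges partition $Q$. ∎

**Proof of Theorem 2.** By definition, $\mathrm{mscs}^u_x(f)$ is the distance from $u$ to the support of $\partial_xf$. This gives derivative dependence. The distance equals $\min(d^+(u),d^-(u))$, so Lemma 2 applies with the profile $\rho(\min(a,b))$.

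Let $f$ be modular in $g$ and $x\in\mathrm{dep}(g)$. By Lemma 1, the support of $\partial_xf$ is the Cartesian product of the supports of $\partial_xg$ and of $\partial_gf=\partial_z(f[g/z])$, taken over $\mathrm{dep}(g)$ and its complement. Distances to a product add, so

$$\mathrm{mscs}^u_x(f)=\mathrm{mscs}^u_x(g)+\mathrm{mscs}^u_z(f[g/z]),$$

and the summands depend on disjoint sets of variables. If $\rho(k)=\lambda^k$ for $k\ge1$, then $\rho(a+b)=\rho(a)\rho(b)$ on $\mathbb N\cup\{\infty\}$, and independence gives the chain rule. ∎

### Influence

**Proof of Theorem 3.**

(1) For $\rho_{\rm step}$, both profiles are the indicator of $\min(a,b)=0$, so $F(d^+,d^-)=|\partial_xf|$. Apply Theorem 2 with $\lambda=0$.

(2) Conditioning on $y$ shows that $\mathbf I$ is cofactor-additive. Conversely, applying cofactor-additivity to all $y\ne x$ expresses $\mathfrak I_x(f)$ as the mean of $\mathfrak I_x$ over the restrictions of $f$ to the $x$-edges. By (Dum) and (Dic), flat edges contribute $0$ and the others $1$.

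(3) Say that $C$ covers an $x$-edge if all literals of $C\setminus\{x,\overline x\}$ hold on it. By orthogonality, each edge is covered at most once. An edge is therefore non-flat exactly if it is covered by some $C$ containing $x$ or $\overline x$. Each such $C$ covers a fraction $2^{1-|C|}$ of the edges. ∎

### Cooperative Game Mappings

**Proof of Lemma 4.** The axioms (Bound), (Dum), (Dic) and (ModEC), as well as unbiasedness and derivative dependence, each concern one fixed $x$ and are preserved by convex combinations. (Type) follows from (2) after reindexing the sum by $S\mapsto\sigma(S)$, which preserves $|S|$.

For the chain rule, note that $\mathbf{Bz}_x(v)=\mathbb E[\partial_xv]$. By (Dum), $\partial_x\tau_g$ depends only on $\mathrm{dep}(g)$, and $\partial_z\tau_{f[g/z]}$ only on $\mathrm{dep}(f_0)\cup\mathrm{dep}(f_1)$. By independence, each identity $\partial_x\tau_f=\partial_x\tau_g\cdot\partial_z\tau_{f[g/z]}$ passes to the expectations. ∎

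**Proof of Lemma 5.** Fix $S$ and let $G=\mathrm{dep}(g)$. Let $a,b,a',b'$ range over the assignments to $S\cap G$, $G\setminus S$, $S\setminus G$ and the remaining variables, respectively. For fixed $a'$, the map $c\mapsto\min_{b'}f_c(a';b')$ is non-decreasing on $\{0,1\}$, so it commutes with maxima and minima. Since $\max_a\min_bg(a;b)=\omega_g(S)$, we get

$$\omega_f(S)=\max_{a'}\,\max_a\,\min_b\,\min_{b'}f_{g(a;b)}(a';b')=\max_{a'}\,\min_{b'}f_{\omega_g(S)}(a';b').$$

The right side is $\omega_{f_c}(S)$ for $c=\omega_g(S)$, as claimed. ∎

**Proof of Theorem 4.** An assignment that forces $f$ to one still does so when extended, which gives (Bound). It also does so when a variable outside $\mathrm{dep}(f)$ is dropped, which gives (Dum). Renaming or negating variables maps forcing assignments bijectively to forcing assignments, which gives (2). For (Dic), both $\omega_x(S)$ and $\omega_{\overline x}(S)$ equal $1$ exactly if $x\in S$.

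Let $f$ be monotonically modular in $g$ and $x\in\mathrm{dep}(g)$. By (Dum), $\omega_{f_0}$ and $\omega_{f_1}$ do not depend on $x$, so Lemma 5 yields

$$\partial_x\omega_f=\partial_x\omega_g\cdot(\omega_{f_1}-\omega_{f_0}).$$

Applied to $f[g/z]$ with the module $z$, this identity shows that the last factor is $\partial_z\omega_{f[g/z]}$. This is the weak chain rule. If $f$ encapsulates $h$, then $\omega_{f_0}\le\omega_{h_0}\le\omega_{h_1}\le\omega_{f_1}$. As $\partial_x\omega_g\ge0$, the identity also gives (ModEC). ∎

**Proof of Theorem 5.** The functions $\mathbb E_Sf$, $\mathbb E_{\sigma(S)}(\sigma f)$ and $\mathbb E_S(f[y/\overline y])$ have the same distribution, which gives (2). Unbiasedness follows from $\kappa(a)=\kappa(1-a)$.

Let $p_c=\mathbb E_S(f_{x/c})$, which does not depend on $x$. Then $\mathbb E_{S\cup\{x\}}f$ equals $p_c$ where $x=c$, and $\mathbb E_{S\setminus\{x\}}f=\frac12(p_0+p_1)$. Hence

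$$\partial_x\mathrm H^\kappa_f(S)=\mathbb E\big[J(p_0,p_1)\big],\qquad J(a,b)=\frac{\kappa(a)+\kappa(b)}2-\kappa\Big(\frac{a+b}2\Big). \tag{3}$$

We have $0\le J\le1$ by convexity and the range of $\kappa$. Moreover $J(a,a)=0$ and $J(0,1)=J(1,0)=1$. These facts give (Bound), (Dum) and (Dic).

For $\kappa_{\rm quad}$ we have $J(a,b)=(a-b)^2$, so the marginal in (3) is $\mathbb E[(\mathbb E_S\partial_xf)^2]$. If $f$ is modular in $g$ and $x\in\mathrm{dep}(g)$, then Lemma 1 and independence give

$$\mathbb E\big[(\mathbb E_S\partial_xf)^2\big]=\mathbb E\big[(\mathbb E_S\partial_xg)^2\big]\cdot\mathbb E\big[(\mathbb E_S\partial_gf)^2\big].$$

This is the chain rule, as $\partial_gf=\partial_z(f[g/z])$. It also gives (ModEC), because encapsulation implies $0\le\partial_gh\le\partial_gf$. ∎

This completes the proof of HJBD's result.

### Other Constancy Measures

**Proof of Proposition 1.** By Theorem 5, only (ModEC) is in question.

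For $\kappa_{\log}$ we have $J(a,b)=\frac12D(a\,\|\,m)+\frac12D(b\,\|\,m)$, where $m=\frac12(a+b)$ and $D$ is the relative entropy, in bits, between Bernoulli distributions. Relative entropy is jointly convex in its two arguments [Cover and Thomas, 2006, Theorem 2.7.2]. Hence $J$ is convex on $[0,1]^2$, and we can use a standard data-processing argument.

Let $f$ encapsulate $h$ on $g$, let $x\in\mathrm{dep}(g)$, and fix $S$ and a point of $Q$. At this point, let $r\le r'\le s'\le s$ be the values of $\mathbb E_Sf_0$, $\mathbb E_Sh_0$, $\mathbb E_Sh_1$, $\mathbb E_Sf_1$, and let $q_c$ be the value of $\mathbb E_S(g_{x/c})$. By (1) and independence, the arguments of $J$ in (3) are

$$p_c=r+q_c(s-r)\ \text{ for }f,\qquad p'_c=r'+q_c(s'-r')\ \text{ for }h.$$

If $[r',s']=[r,s]$, they coincide. Otherwise put

$$\lambda=\frac{s'-r'}{s-r}\in[0,1),\qquad t=\frac{r'-\lambda r}{1-\lambda}=\frac{s'-\lambda s}{1-\lambda}\in[r,s].$$

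Then $p'_c=\lambda p_c+(1-\lambda)t$, so

$$J(p'_0,p'_1)\le\lambda J(p_0,p_1)+(1-\lambda)J(t,t)\le J(p_0,p_1).$$

Taking expectations gives (ModEC).

For $\kappa_{\rm abs}$, take $f=g=xy$ and $h=xy\lor zw$. A fifth variable serves as the template variable in HJBD's definition of modularity. Then $f$ encapsulates $h$ on $g$, but (3) gives

$$\partial_x\mathrm H^{\kappa_{\rm abs}}_f(\varnothing)=J\big(0,\tfrac12\big)=0\;<\;\tfrac14=J\big(\tfrac14,\tfrac58\big)=\partial_x\mathrm H^{\kappa_{\rm abs}}_h(\varnothing).$$

So (ModEC) fails. ∎
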